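\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\DEF}{\sl}
\newcommand{\pitwo}{\Pi_{2}^{\mathrm{P}}}
\newcommand{\pithree}{\Pi_{3}^{\mathrm{P}}}
\newcommand{\sig}{\Sigma_{2}^{\mathrm{P}}}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}

\title{Recognizing Clique-Perfect Graphs is $\pitwo$-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that recognizing clique-perfect graphs is $\pitwo$-hard, and that it is $\pitwo$-complete for perfect graphs whose complement has maximum degree four. Consequently, unless NP $=$ coNP, clique-perfect graphs cannot be characterized by any family of forbidden induced subgraphs whose members can be certified in polynomial time.
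\end{abstract}

\maketitle

\section{Introduction}

A {\DEF clique transversal} of a graph is a set of vertices meeting every maximal clique. Such a set is at least as large as any family of pairwise disjoint maximal cliques. A graph is {\DEF clique-perfect} if each of its induced subgraphs has a clique transversal and a family of disjoint maximal cliques of the same size. Two questions have guided the study of these graphs: what are their minimal forbidden induced subgraphs, and how hard are they to recognize? For perfect graphs, the answers are the Strong Perfect Graph Theorem~\cite{CRST} and a polynomial-time algorithm~\cite{CCLSV}.

We show that neither answer has an analogue here, under standard assumptions. Recognizing clique-perfect graphs is hard for the class $\pitwo=\text{coNP}^{\text{NP}}$. It is complete for this class on perfect graphs whose complement has maximum degree at most four. The problem is therefore outside coNP unless NP $=$ coNP, and this rules out every list of forbidden induced subgraphs whose members can be efficiently certified. Unconditionally, our construction turns every $5$-critical graph into a minimal forbidden induced subgraph. For unrestricted graphs our upper bound is $\pithree$, and we do not close this gap.

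\subsection{Previous works}
Our result draws on work about clique transversals, clique-perfect graphs, and disjoint maximal independent sets.

\subsubsection{Clique transversals.}
Erd\H{o}s, Gallai, and Tuza~\cite{EGT} showed that finding a smallest clique transversal is NP-hard. Cardinal and Joret~\cite{CJ} proved that the decision problem is $\sig$-complete, even for complements of bipartite graphs. Their paper is our starting point, and like them we work with the maximal independent sets of the complement. Their reduction was modelled on one by Marx~\cite{Marx} for clique coloring. Marx also proved that, for $k\geq 3$, it is $\pithree$-complete to decide whether all induced subgraphs of a graph are $k$-clique-colorable.

\subsubsection{Clique-perfect graphs.}
The name is due to Guruswami and Pandu Rangan~\cite{GR}. The class contains the balanced graphs, by a theorem of Berge and Las Vergnas~\cite{BLV}, and the comparability graphs~\cite{BNR}. It contains no odd hole, and it contains the complement of a cycle of length at least five exactly when that length is a multiple of three (see~\cite{DLS,BCD1}). This role of the number three underlies our construction.

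Characterizations by forbidden induced subgraphs are known within several classes. These include chordal graphs~\cite{LT}, line graphs and hereditary clique-Helly claw-free graphs~\cite{BCD1}, diamond-free graphs and Helly circular-arc graphs~\cite{BCD2}, some superclasses of triangle-free graphs~\cite{BDSS}, and complements of line graphs~\cite{BDSW}. The general characterization and the complexity of recognition are raised as open problems in this literature, and we know of no published hardness result. For a different variant of perfection, that of coordinated graphs, Soulignac and Sueiro~\cite{SS} proved that recognition is NP-hard.

\subsubsection{Disjoint maximal independent sets.}
Deciding whether a graph has two disjoint maximal independent sets is NP-complete~\cite{HLR}. So is deciding whether a bipartite graph can be partitioned into $k$ of them, for each $k\geq 3$~\cite{LL,LM}. Schaudt~\cite{Schaudt} studied the existence of two such sets in all induced subgraphs.

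As in~\cite{LL,LM}, we view disjoint maximal independent sets as color classes. Those reductions concern a single graph, whereas we must control all of its induced subgraphs. We do so by arranging that the transversal number never exceeds four. When it is at most three, the required independent sets exist whatever the instance. When it is four, the subgraph is forced to consist of whole gadgets and some harmless fragments.

\subsection{Plan}
Section~\ref{sec:ph} recalls the complexity classes involved and proves the upper bounds. Section~\ref{sec:main} contains the reduction and its consequences.

\section{The Polynomial Hierarchy and the Class $\pitwo$}
\label{sec:ph}

A language belongs to $\pitwo$ if membership of a word $z$ can be written as $\forall x\,\exists y\ R(z,x,y)$, where $x$ and $y$ have polynomial length and $R$ is decidable in polynomial time. The class $\pithree$ is defined in the same way with the prefix $\forall\exists\forall$. The complements of the languages in $\pitwo$ form $\sig$, and both NP and coNP are contained in $\pitwo$. We use the following complete problem.

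\begin{lemma}[Stockmeyer~\cite{S76}; Wrathall~\cite{W76}]
\label{lem:qsat}
Given a formula $\varphi(x,y)$ in conjunctive normal form with three literals per clause, it is $\pitwo$-complete to decide whether $\forall x\,\exists y\ \varphi(x,y)$ holds.
\end{lemma}

From now on, a {\DEF transversal} of a graph $H$ is a set of vertices meeting all maximal independent sets of $H$. Let $\tau(H)$ be the minimum size of a transversal, and let $\nu(H)$ be the maximum number of pairwise disjoint maximal independent sets. Then $\nu(H)\leq\tau(H)$. We call $H$ {\DEF good} if $\nu(H')=\tau(H')$ for every nonempty induced subgraph $H'$. Thus a graph is clique-perfect if and only if its complement is good.

Two facts will be used repeatedly. Every closed neighborhood is a transversal. Also, a transversal of a connected component of $H$ is a transversal of $H$.

\begin{lemma}
\label{lem:upper}
Recognizing clique-perfect graphs is in $\pithree$. For each fixed $\Delta$, the restriction to graphs whose complement has maximum degree at most $\Delta$ is in $\pitwo$.
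\end{lemma}
\begin{proof}
A graph $H$ is good if and only if, for every nonempty induced subgraph $H'$, there exist a set $T$ and $|T|$ pairwise disjoint maximal independent sets of $H'$ such that every maximal independent set of $H'$ meets $T$. This proves the first statement.

If $H$ has maximum degree at most $\Delta$, we may require $|T|\leq\Delta+1$. Some maximal independent set avoids $T$ if and only if some independent set of at most $|T|$ vertices outside $T$ contains a neighbor of each vertex of $T$. Hence the last quantifier can be evaluated in polynomial time.
\end{proof}

\section{Proof of the Main Result}
\label{sec:main}

We begin by recasting the problem of Lemma~\ref{lem:qsat} as a coloring problem. We then study a family of weighted graphs, from which the gadgets of the reduction are taken. We write $[k]$ for $\{1,\dots,k\}$.

\subsection{Colorings with Switches}

Let $\Gamma$ be a graph with a distinguished set $\Sigma$ of edges, called {\DEF switches}. For $X\subseteq\Sigma$, an {\DEF $X$-coloring} is a map $g:V(\Gamma)\to[4]$ such that the ends of each edge in $X$ get the same color and the ends of every other edge get different colors. The pair $(\Gamma,\Sigma)$ is {\DEF flexible} if there is an $X$-coloring for every $X\subseteq\Sigma$.

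\begin{lemma}
\label{lem:switch}
It is $\pitwo$-hard to decide whether a pair $(\Gamma,\Sigma)$ is flexible.
\end{lemma}
\begin{proof}
We adapt the classical reduction to $3$-coloring (see~\cite{GJS}). Let $\varphi(x,y)$ be as in Lemma~\ref{lem:qsat}. Start from a triangle $t,f,b$. For each variable $z$, add two vertices $z,\bar z$ forming a triangle with $b$.

A {\DEF gate} with inputs $u,v$ consists of a new triangle $u',v',o$ and the edges $uu'$ and $vv'$; its output is $o$. For each clause $\ell_1\vee\ell_2\vee\ell_3$, add a gate with inputs $\ell_1,\ell_2$, and a second gate whose inputs are $\ell_3$ and the output of the first. Join the output of the second gate to $f$ and $b$. Next add a vertex adjacent to all the others. Finally, add an edge $x_it$ for each universal variable $x_i$. These last edges are the switches.

In an $X$-coloring, only the colors of $t,f,b$ are available outside the vertex adjacent to all others. Read the colors of $t$ and $f$ as True and False. The literal vertices then describe a truth assignment, in which $x_i$ is true exactly when $x_it\in X$. A gate with two false inputs has a false output. A gate whose inputs are truth values can always be colored so that its output is their disjunction. Hence an $X$-coloring exists if and only if the assignment of $x$ given by $X$ extends to one satisfying $\varphi$.
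\end{proof}

\subsection{Weighted Subdivisions}

Let $F$ be a graph and let $w:V(F)\to\{0,1,2\}$ be nonzero. The graph $F^w$ is obtained by replacing each vertex $v$ with a clique $K_v$ of size $w(v)$, and joining $K_u$ completely to $K_v$ whenever $uv\in E(F)$. Up to isomorphism, the nonempty induced subgraphs of $F^w$ are the graphs $F^{w'}$ with $w'\leq w$ nonzero.

A vertex $v$ of $F$ is {\DEF present} if $w(v)>0$, and {\DEF absent} otherwise. The {\DEF load} of a present vertex is the total weight of its closed neighborhood. Since closed neighborhoods are transversals,
\begin{equation}
\label{eq:load}
\text{every present vertex has load at least $\tau(F^w)$.}
\end{equation}

A maximal independent set of $F^w$ arises by taking a maximal independent set $I$ of the subgraph of present vertices and choosing one vertex of $K_v$ for each $v\in I$. It follows that $\nu(F^w)\geq k$ if and only if there is a {\DEF $k$-packing}. By this we mean an assignment of a set $c(v)\subseteq[k]$ of colors to each present vertex $v$ such that
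\begin{enumerate}[(P1)]
\item $|c(v)|\leq w(v)$ for every present vertex $v$;
\item adjacent vertices have disjoint sets;
\item all $k$ colors appear on the closed neighborhood of every present vertex.
\end{enumerate}

In the rest of the paper, $F$ is obtained from a bipartite graph $D$ by replacing each edge with a path of length three. In particular $F$ is bipartite. The vertices of $D$ are the {\DEF nodes}, the new vertices are the {\DEF inner vertices}, and the paths of length three are the {\DEF sections}. Nodes will always have weight at most $1$.

\begin{lemma}
\label{lem:three}
Every induced subgraph $J$ of $F$ has a proper coloring $f:V(J)\to[3]$ in which exactly the nodes have color $3$, and every vertex of degree at least two in $J$ has neighbors of both other colors.
\end{lemma}
\begin{proof}
For each node of degree at least two in $J$, select two of its neighbors and pair them. Each inner vertex is adjacent to only one node, so these pairs form a matching. The edges of $J$ between inner vertices form a second matching. The union of two matchings is bipartite, so we can color the inner vertices with $1$ and $2$ in such a way that all these pairs get different colors. Give color $3$ to the nodes.

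A node of degree at least two now sees colors $1$ and $2$. An inner vertex of degree two is adjacent to a node and to an inner vertex of the opposite color.
\end{proof}

The next lemma disposes of all induced subgraphs that have a small transversal.

\begin{lemma}
\label{lem:low}
If $\tau(F^w)\leq 3$, then $\nu(F^w)=\tau(F^w)$.
\end{lemma}
\begin{proof}
Let $k:=\tau(F^w)$. It suffices to find a $k$-packing of each component $J$ of the subgraph of present vertices. This is trivial for $k=1$. Suppose $k=2$. If $J$ is a single vertex, then it has weight $2$ by~\eqref{eq:load} and can take both colors. Otherwise we use the two sides of the bipartition of $J$.

Now let $k=3$. By~\eqref{eq:load}, $J$ has at least two vertices, and for every leaf of $J$, either the leaf or its neighbor has weight $2$. If $J$ has at most three vertices, then it is a star, and either its center or all of its leaves have weight $2$. Give colors $1,2$ to that side of the star and color $3$ to the other side.

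Assume that $J$ has at least four vertices. Take $f$ from Lemma~\ref{lem:three} and set $c(v):=\{f(v)\}$. Only the leaves violate (P3). For each leaf $y$, with neighbor $x$, we make the following change.
\begin{itemize}
\item If $w(y)=2$, set $c(y):=[3]-\{f(x)\}$.
\item If $w(y)=1$, then $w(x)=2$. So $x$ is an inner vertex and has exactly one other neighbor $z$. Set $c(x):=[3]-\{f(z)\}$ and $c(y):=\{f(z)\}$.
\end{itemize}

These changes do not interfere with each other. Indeed, in the second case $z$ is not a leaf, as otherwise $J$ would have three vertices. Nor is $z$ a vertex of weight $2$ adjacent to a leaf $y'$ of weight $1$. If it were, $J$ would be the path $y,x,z,y'$, every maximal independent set of which contains $y$ or $y'$, and this would give $\tau(F^w)\leq 2$. Thus $c(z)$ is unchanged. Likewise $c(x)$ is unchanged in the first case, since otherwise $x$ would be an inner vertex adjacent to two leaves. So (P1) and (P2) hold.

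Each leaf now carries all three colors together with its neighbor. Only leaves have lost a color, so (P3) holds everywhere.
\end{proof}

We turn to $4$-packings. Give every edge of $D$ a direction, and write a section as $u,p,q,v$ in that direction. Its {\DEF type} is determined by the pair $(w(p),w(q))$:
$$
\ty{A}=(2,1),\qquad \ty{B}=(1,2),\qquad \ty{C}=(2,2).
$$
A section is {\DEF complete} if its four vertices are present. The following two lemmas show that types $\ty{A}$ and $\ty{B}$ express equality of colors, and that a suitably placed $\ty{C}$ expresses inequality.

\begin{lemma}
\label{lem:rigid}
The following hold in every $4$-packing.
\begin{enumerate}[(i)]
\item The two ends of a complete section of type $\ty{A}$ or $\ty{B}$ have one color each, and it is the same color.
\item Suppose that three consecutive complete sections have types $\ty{A},\ty{C},\ty{B}$, and that the ends of the middle one have degree two in $F$. Then these two ends have different colors.
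\end{enumerate}
\end{lemma}
\begin{proof}
If a vertex has load exactly $4$, then by (P1) and (P3) the sets on its closed neighborhood partition $[4]$, and each has size equal to the weight of its vertex.

In (i), both $p$ and $q$ have load $4$. Hence $c(u)$ and $c(v)$ both equal the singleton $[4]-(c(p)\cup c(q))$.

In (ii), let $u,p,q,v$ be the middle section. Both $u$ and $v$ have load $4$, so $|c(p)|=|c(q)|=2$. By (P2) these two sets partition $[4]$. Therefore the color of $u$ lies in $c(q)$, while the color of $v$ lies in $c(p)$.
\end{proof}

\begin{lemma}
\label{lem:path}
Consider a path of consecutive complete sections with nodes $u_0,\dots,u_m$. Suppose that each section has type $\ty{A}$, $\ty{B}$ or $\ty{C}$, and that no $\ty{A}$ is immediately followed by a $\ty{B}$. Then subsets of $[4]$ can be assigned to the vertices of the path so that (P1) and (P2) hold, (P3) holds except possibly at $u_0$ and $u_m$, and moreover:
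\begin{itemize}
\item each node has exactly one color;
\item the ends of a section of type $\ty{A}$ or $\ty{B}$ have the same color;
\item the ends of a section of type $\ty{C}$ have different colors, and its two inner vertices together carry all four colors.
\end{itemize}
\end{lemma}
\begin{proof}
We color the path in order, giving each vertex as many colors as its weight. Give $u_0$ any color. Suppose that $u_i$ has just received color $\alpha$, and that the next section is $u_i,p,q,u_{i+1}$.

Choose a set $c(p)$ of size $w(p)$ avoiding $\alpha$. If $i\geq1$, choose it to contain every color other than $\alpha$ that is missing from the vertex $q^-$ preceding $u_i$. This is possible because $\alpha\notin c(q^-)$ and, by the assumption on types, $w(q^-)+w(p)\geq 3$. Then (P3) holds at $u_i$.

If the section has type $\ty{A}$ or $\ty{B}$, give $q$ the colors outside $c(p)\cup\{\alpha\}$ and give $u_{i+1}$ the color $\alpha$. If it has type $\ty{C}$, set $c(q):=[4]-c(p)$ and give $u_{i+1}$ a color from $c(p)$. In both cases (P2) is preserved and (P3) holds at $p$ and $q$.
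\end{proof}

\subsection{Main Result}

\begin{theorem}
\label{thm:main}
Deciding whether a graph is clique-perfect is $\pitwo$-hard. The problem is $\pitwo$-complete for perfect graphs whose complement has maximum degree at most four.
\end{theorem}
\begin{proof}
Membership follows from Lemma~\ref{lem:upper}. For hardness we reduce from the problem of Lemma~\ref{lem:switch}. Given $(\Gamma,\Sigma)$, we construct the graph $D$ as follows.
\begin{itemize}
\item For each vertex $x$ of $\Gamma$, take a directed cycle of even length $2\deg(x)+4$, with its nodes numbered consecutively. (Any larger even length would do as well.)
\item For each edge $xy$ of $\Gamma$, add a directed path of length six, with new interior nodes, from an even-numbered node of the cycle of $x$ to an even-numbered node of the cycle of $y$. No node is an end of two such paths.
\end{itemize}
The graph $D$ is bipartite. Let $F$ be its subdivision as above. In $F$, we call the subdivided cycles {\DEF necklaces} and the subdivided paths {\DEF links}.

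Define weights $w$ by giving weight $1$ to every node and giving the sections the following types, listed in order along each link:
$$
\begin{array}{ll}
\text{every section of a necklace:} & \ty{A};\\
\text{the link of an edge not in $\Sigma$:} & \ty{B\,A\,C\,B\,A\,A};\\
\text{the link of a switch:} & \ty{B\,A\,C\,C\,A\,A}.
\end{array}
$$
Along a link with types $\ty{BACBAA}$, the vertices thus have weights
$$
\mathbf{1},1,2,\mathbf{1},2,1,\mathbf{1},2,2,\mathbf{1},1,2,\mathbf{1},2,1,\mathbf{1},2,1,\mathbf{1},
$$
where the nodes are shown in bold.

Let $G$ be the complement of $F^w$. It can be built in polynomial time. A necklace node has one neighbor of weight $2$ and at most two other neighbors, each of weight $1$. Every other vertex of $F$ has degree two, and its closed neighborhood consists of at most two inner vertices and a node. So all loads are at most $5$, and $F^w$ has maximum degree at most four. Since $F$ is bipartite, $F^w$ and $G$ are perfect, by the replication lemma and the Perfect Graph Theorem of Lov\'asz~\cite{Lovasz}.

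We show that $(\Gamma,\Sigma)$ is flexible if and only if $F^w$ is good.

\medskip
{\bf ($\Rightarrow$)}
Suppose that $(\Gamma,\Sigma)$ is flexible, and let $w'\leq w$ be nonzero. In this part, presence, loads and types refer to $w'$ unless stated otherwise.

\begin{claim}
\label{cl:four}
We have $\tau(F^{w'})\leq 4$.
\end{claim}
\begin{proof}
Consider the inner vertices of the sections that have type $\ty{A}$ or $\ty{B}$ under $w$. If one of them is present, its load is at most $4$. Every cycle of $F$ contains one of them. So if they are all absent, the present vertices induce a forest. Then some present vertex has at most one present neighbor, and its load is at most $4$. In both cases we conclude by~\eqref{eq:load}.
\end{proof}

If $\tau(F^{w'})\leq3$, Lemma~\ref{lem:low} gives $\nu(F^{w'})=\tau(F^{w'})$. So assume that $\tau(F^{w'})=4$. Then all loads are at least $4$, and we must find a $4$-packing. Call a section {\DEF empty} if both of its inner vertices are absent, and {\DEF loose} if it is neither empty nor complete.

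\begin{claim}
\label{cl:structure}
The weights $w'$ have the following properties.
\begin{enumerate}[(i)]
\item Every nonempty section has type $\ty{A}$, $\ty{B}$ or $\ty{C}$, and every loose section has type $\ty{C}$. In particular, a section of type $\ty{A}$ or $\ty{B}$ under $w$ is either empty, or complete and of the same type under $w'$.
\item Each necklace is either entirely absent or has the same weights under $w'$ as under $w$.
\item If an interior node of a link is present, then both sections at this node are nonempty, and they do not have types $\ty{A},\ty{B}$ in this order.
\end{enumerate}
\end{claim}
\begin{proof}
Let $u,p,q,v$ be a nonempty section. A present inner vertex and its adjacent node weigh at most $3$ together, so both $p$ and $q$ are present. Their loads give
$$
w'(u)+w'(p)+w'(q)\geq4\qquad\text{and}\qquad w'(p)+w'(q)+w'(v)\geq4 .
$$
Hence $w'(p)+w'(q)\geq3$, and if equality holds then $u$ and $v$ are present. This proves (i).

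If some vertex of a necklace is present, then by (i) so is one of its nodes, say $u$. The section of the necklace leaving $u$ is nonempty, since otherwise $u$ would have load at most $3$. By (i) this section is complete and of type $\ty{A}$, so the next node is present too. Going around the necklace proves (ii).

Finally, the two neighbors of a present interior node of a link have total weight at least $3$. This gives (iii).
\end{proof}

Call a link {\DEF complete} if its six sections are complete. By Claim~\ref{cl:structure}, the types along a complete link begin with $\ty{BA}$ and end with $\ty{AA}$. The third type is not $\ty{B}$, and the third and fourth types are not $\ty{AB}$. This leaves two possibilities:
\begin{itemize}
\item the link has types $\ty{BACBAA}$; or
\item it is the link of a switch, and its third and fourth types both lie in $\{\ty{A},\ty{C}\}$. Its weights are then at least those of the pattern $\ty{BAAAAA}$.
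\end{itemize}
Let $X$ be the set of switches whose links are complete and of the second kind. Let $\Gamma'$ be the spanning subgraph of $\Gamma$ formed by the edges whose links are complete.

\begin{claim}
\label{cl:pack}
If $\Gamma'$ has an $X$-coloring, then $\nu(F^{w'})\geq4$.
\end{claim}
\begin{proof}
Let $g$ be an $X$-coloring of $\Gamma'$. For each vertex $x$ whose necklace is present, fix a color $r\neq g(x)$. Give $g(x)$ to the nodes of the necklace, $r$ to its inner vertices of weight $1$, and the two remaining colors to its inner vertices of weight $2$. All three conditions (P1)--(P3) then hold within the necklace. So it is enough to extend the coloring to each link separately, and we need not check (P3) at the ends of the link.

Consider the complete link of an edge $xy$. If $xy\notin X$, apply Lemma~\ref{lem:path} to the pattern $\ty{BACBAA}$. The two ends of the link get different colors, and we permute the colors so that these are $g(x)$ and $g(y)$. If $xy\in X$, apply the lemma to the pattern $\ty{BAAAAA}$. The two ends get the same color, which we make equal to $g(x)=g(y)$. Condition (P1) holds for $w'$ in both cases.

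Now consider a link that is not complete. Replace each absent end of a loose section by a temporary node of weight $1$, using a separate one for each section. By Claim~\ref{cl:structure}, the nonempty sections of the link now form disjoint paths satisfying the hypotheses of Lemma~\ref{lem:path}. These paths cover all present interior vertices of the link, and each of their ends is a temporary node or a necklace node. No path has two necklace nodes as ends, because the link is not complete.

Color each of these paths by Lemma~\ref{lem:path}, permuting the colors to agree at its necklace node if it has one. Then discard the temporary nodes. This does not affect (P3), since a loose section has type $\ty{C}$ and its inner vertices carry all four colors. We have obtained a $4$-packing.
\end{proof}

Since $(\Gamma,\Sigma)$ is flexible, $\Gamma$ has an $X$-coloring, and this is also an $X$-coloring of $\Gamma'$. Hence $\nu(F^{w'})=4=\tau(F^{w'})$. This proves that $F^w$ is good.

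\medskip
{\bf ($\Leftarrow$)}
Suppose that $\Gamma$ has no $X$-coloring for some $X\subseteq\Sigma$. Define $w_X\leq w$ by lowering the weights on the links of switches only. The link of a switch in $X$ gets types $\ty{BAAAAA}$, and the link of any other switch gets types $\ty{BACBAA}$. All vertices of $F$ remain present.

Suppose that there were a $4$-packing for $w_X$. By Lemma~\ref{lem:rigid}(i), all nodes of the necklace of $x$ would have a common color $g(x)$. The same lemma gives $g(x)=g(y)$ for each $xy\in X$. Every other link has types $\ty{BACBAA}$. Along it, the color of the nodes changes across the third section, by Lemma~\ref{lem:rigid}(ii), and nowhere else. So $g$ would be an $X$-coloring. Therefore $\nu(F^{w_X})\leq3$.

\begin{claim}
\label{cl:tau}
We have $\tau(F^{w_X})\geq4$.
\end{claim}
\begin{proof}
Let $T$ be a set of at most three vertices of $F^{w_X}$, and let $U:=\{v\in V(F):K_v\subseteq T\}$. The set $U$ has total weight at most $3$. It is enough to find a maximal independent set $I$ of $F$ avoiding $U$, since we can then choose a vertex of $K_v-T$ for each $v\in I$.

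As $F$ has minimum degree two, the three color classes given by Lemma~\ref{lem:three} are maximal independent sets of $F$. We are done unless $U$ meets all three. In that case $U$ consists of one node and two inner vertices, all of weight $1$.

Each of these two inner vertices lies in a section of type $\ty{A}$ or $\ty{B}$; select the other inner vertex of that section, which has weight $2$. Every node has a neighbor of weight $2$, because every necklace node starts a section of type $\ty{A}$ and no link has an $\ty{A}$ followed by a $\ty{B}$. Select such a neighbor for the node in $U$.

Two vertices of weight $2$ are adjacent only if they lie in the same section of type $\ty{C}$, and at most one selected vertex lies in a section of that type. So the selected vertices form an independent set. Extend it to a maximal independent set $I$. Every vertex of $U$ has a neighbor in $I$, and hence $I$ avoids $U$.
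\end{proof}

Thus $F^{w_X}$ is an induced subgraph of $F^w$ with $\nu<\tau$, so $F^w$ is not good.
\end{proof}

We end with the consequences announced in the introduction. For a graph $\Gamma$, let $G(\Gamma)$ be the graph $G$ constructed above with $\Sigma=\varnothing$. A graph is {\DEF minimally clique-imperfect} if it is not clique-perfect but all its proper induced subgraphs are. A graph is {\DEF $5$-critical} if it is not $4$-colorable but all its proper subgraphs are.

\begin{corollary}
\label{cor:critical}
The graph $G(\Gamma)$ is clique-perfect if and only if $\Gamma$ is $4$-colorable. It is minimally clique-imperfect if and only if $\Gamma$ is $5$-critical.
\end{corollary}
\begin{proof}
The first statement is the case $\Sigma=\varnothing$ of the equivalence just proved.

Let $\Gamma$ be $5$-critical, and let $w'\leq w$ be nonzero and different from $w$. By Lemma~\ref{lem:low} and Claim~\ref{cl:four}, we only need to consider the case $\tau(F^{w'})=4$. A complete link has types $\ty{BACBAA}$ and so keeps all its weights, as do the necklaces at its ends. Since $\Gamma$ has no isolated vertex and $w'\neq w$, some link is not complete. Hence $\Gamma'$ is a proper subgraph of $\Gamma$ and is $4$-colorable. Claim~\ref{cl:pack} gives $\nu(F^{w'})=4$. So $G(\Gamma)$ is minimally clique-imperfect.

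Conversely, suppose that $G(\Gamma)$ is minimally clique-imperfect. Then $\Gamma$ is not $4$-colorable. The necklaces and links of any proper subgraph $\Gamma_0$ of $\Gamma$ form a proper induced subgraph of $G(\Gamma)$. This is an instance of our construction for $\Gamma_0$, possibly with longer necklaces. It is clique-perfect, so $\Gamma_0$ is $4$-colorable.
\end{proof}

A list of all minimally clique-imperfect graphs would therefore include a list of all $5$-critical graphs. The next corollary shows that allowing non-minimal forbidden subgraphs does not help.

\begin{corollary}
\label{cor:nolist}
Unless NP $=$ coNP, there is no family $\mathcal F$ of graphs such that membership in $\mathcal F$ is in NP and the clique-perfect graphs are exactly those with no induced subgraph in $\mathcal F$. This remains true among perfect graphs whose complement has maximum degree at most four.
\end{corollary}
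\begin{proof}
Suppose that $\mathcal F$ exists. An induced subgraph of $G(\Gamma)$, together with a certificate that it belongs to $\mathcal F$, certifies that $\Gamma$ is not $4$-colorable. This places a coNP-complete problem in NP.
\end{proof}

In perfect graphs, both sides of the defining min--max equality can be optimized in polynomial time~\cite{GLS}. This too fails for clique-perfect graphs.

\begin{corollary}
\label{cor:search}
Unless P $=$ NP, no polynomial-time algorithm finds a largest family of pairwise disjoint maximal cliques in every clique-perfect graph.
\end{corollary}
\begin{proof}
Run such an algorithm on $G(\Gamma)$, stopping it when its time bound is reached. If $\Gamma$ is $4$-colorable, then $G(\Gamma)$ is clique-perfect. By Claims~\ref{cl:four} and~\ref{cl:tau}, whose proofs do not use the assumption on colorings, its clique transversal number is $4$. So the output is a family of four disjoint maximal cliques, which we can verify. If $\Gamma$ is not $4$-colorable, no such family exists, by Lemma~\ref{lem:rigid}. This decides $4$-colorability in polynomial time.
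\end{proof}

It remains open whether recognition for unrestricted graphs lies in $\pitwo$ or is $\pithree$-complete. The third quantifier in Lemma~\ref{lem:upper} is the test that a given set is a clique transversal. It is the same test that lifts the clique transversal problem from NP to $\sig$ in~\cite{CJ}.

\end{document}
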